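# Secant dimensions of homogeneous varieties of large codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all higher secant dimensions of every $n$-dimensional homogeneous projective variety $X\subseteq\mathbb PV$ with $\dim V\ge 14(n+2)^3$. The defective ones form six explicit series of products with a rational normal curve. Up to finitely many exceptions, the same description holds as soon as $\dim V\ge(\frac12+\varepsilon)n^3$, and the constant $\frac12$ is optimal. The proofs combine collisions of tangent spaces with a refined stationarity lemma.

## 1. Introduction and results

The ground field $K$ is algebraically closed of characteristic $0$. A *homogeneous variety* is the closed orbit $X\subseteq \mathbb PV$ of a simply connected semisimple group $G$, where $V=V(\lambda)$ is a non-trivial irreducible module. We consider such varieties up to projective equivalence, and discard factors of $G$ that act trivially. Throughout,
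$$n=\dim X,\qquad e=n+1,\qquad N=\dim V .$$
The secant variety $kX$ is the closure of the union of the spans of $k$ points of $X$. It is *defective* if its dimension is less than $\min\{ke,N\}-1$, and $X$ is *defective* if some $kX$ is. Products carry the Segre embedding, $v_d$ is the Veronese map, and $Q^m$ is a smooth quadric of dimension $m$.

Baur and Draisma [BD] found the secant dimensions for $n\le 3$; their list of varieties omits only $Q^3$. With finitely many exceptions, their defective varieties are the products $Y\times v_d(\mathbb P^1)$ with $d$ even and $Y$ one of $v_2(\mathbb P^1)$, $\mathbb P^1\times\mathbb P^1$, $v_2(\mathbb P^2)$. We extend this picture to all dimensions, beginning with the infinite series.

**Theorem 1.1.** *Let $X=Y\times v_d(\mathbb P^1)$ with $d\ge1$ and $Y$ as in the table. Then $kX$ is defective exactly in the cases listed, where $a,a'\ge0$ are integers, and then it has the stated codimension. If $Y$ is a point or a linear projective space, then $X$ is non-defective.*

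| $Y$ | $k$ | $d$ | codim $kX$ |
|---|---|---|---|
| $\mathbb P^{p-1}\times\mathbb P^{q-1}$, $p,q\ge2$ | $k=ap+i=a'q+i'$, $0<i<p$, $0<i'<q$ | $a+a'$ | $(p-i)(q-i')$ |
| $v_2(\mathbb P^{p-1})$, $p\ge2$ | $k=ap+i$, $0<i<p$ | $2a$ | $\binom{p-i+1}2$ |
| $\mathrm{Gr}(2,p)$, $p\ge5$ | $2k=ap+i$, $2\le i\le p-2$ | $2a$ | $\binom{p-i}2$ |
| $Q^m$, $m\ge3$ | $2a+1$ | $2a$ | $1$ |
| spinor tenfold in $\mathbb P^{15}$ | $4a+1$ | $3a$ | $5$ |
| | $4a+3$ | $3a+1$ | $1$ |
| Cayley plane in $\mathbb P^{26}$ | $3a+1$ | $2a$ | $10$ |
| | $3a+2$ | $2a$ | $1$ |

Call a defective homogeneous variety *non-standard* if it does not occur in Theorem 1.1. Our main result is the asymptotically sharp bound for such varieties.

**Theorem 1.2.**
1. *Every non-standard variety has $N<14(n+2)^3$.*
2. *For every $\varepsilon>0$, only finitely many non-standard varieties, in all dimensions together, have $N\ge(\frac12+\varepsilon)n^3$.*
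3. *For every even $n\ge4$, the variety $v_2(Q^{n-1})\times v_n(\mathbb P^1)$ is non-standard and has $N=\frac12n(n+1)(n+3)$.*

In particular, an abstract variety $G/P$ has infinitely many defective equivariant embeddings if and only if it is isomorphic to $Y\times\mathbb P^1$ with $Y$ in the table. We can also say where defective varieties may occur somewhat below the threshold.

**Theorem 1.3.** *For every $\varepsilon>0$, all but finitely many non-standard varieties with $N\ge\varepsilon n^3$ are of the form $Y\times v_d(\mathbb P^1)$. Here $Y$ is $v_2(Q^m)$, $Q^m\times\mathbb P^{m'}$, $Q^m\times Q^{m'}$, a variety of incident point-hyperplane pairs, or the variety of isotropic lines of a symplectic or orthogonal form.*

We do not classify the non-standard varieties, and we do not know whether $N\le\frac12n(n+1)(n+3)$ holds for all of them.

Most earlier results that cover all $k$ concern products of projective spaces. They include Veronese varieties [AH], products of lines [LP], and Segre-Veronese varieties with all degrees at least $3$ [GO, ABGO]. Ballico [Ba] gives conditions under which non-defectiveness passes from $Y$ to $Y\times\mathbb P^1$. For general $X$, Taveira Blomenhofer and Casarotti [TC] showed that $kX$ is non-defective when $|k-N/e|\ge e$, which leaves open the values of $k$ that decide whether $X$ is defective. See also [BDG, FCM, BCI] for computations and for flag varieties.

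In the table, the second series is contained in [BBC]. For the first series, Abo and Brambilla proved defectiveness and the lower bound on the codimension for $d\ge2$ [AB1], and treated $p=q$ with $d$ even in [AB2]. We have not found the other series in the literature.

Our method is to let a bounded number of tangent spaces collide. When different collisions give slightly different limits, a defective configuration can be modified so that its defect grows with each collision. The stationarity lemma of [Åd, Ne, TC] limits this growth, and we refine it to get the constant $\frac12$. Collisions of double points were applied to secant dimensions in [GO].

Section 2 contains these general arguments and Section 3 the collisions. Section 4 treats products with a line, Section 5 proves the explicit bound, and Section 6 proves the asymptotic statements.

## 2. Configurations of subspaces

### 2.1. Stationarity

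Tangent spaces are always those of affine cones. The tangent spaces of $X$ are the translates of one subspace $T\subseteq V$ of dimension $e$. For a subspace $B\subseteq V$ put
$$b(B)=\max_{g\in G}\dim\,(B+gT)/B .$$
This is zero only if $B=V$.

A *configuration* is a list $\mathcal A=(W_1,\dots,W_m)$ of subspaces of $V$, each of which matters only up to translation. Its *span* is $B=\sum g_iW_i$ for general $g_i\in G$. A *relation* is a tuple of vectors $w_i\in g_iW_i$ with sum zero. We write $\operatorname{rel}\mathcal A$ for the dimension of the space of relations and $\operatorname{cod}\mathcal A$ for the codimension of $B$, so that
$$\operatorname{rel}\mathcal A-\operatorname{cod}\mathcal A=\textstyle\sum\dim W_i-N. \tag{1}$$
We call $\mathcal A$ *defective* if both numbers are positive. Lists are written additively, so $\mathcal A+\ell U$ is $\mathcal A$ with $\ell$ copies of $U$ appended.

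By Terracini's lemma, $kX$ is defective if and only if $kT$ is. If $X$ is defective, this happens for $k=\lfloor N/e\rfloor$ or $k=\lceil N/e\rceil$. In Sections 2 and 6, $k$ denotes such a value, so $|ke-N|<e$.

The following is a variant of the stationarity lemma in [TC], with the same proof.

**Lemma 2.1.** *Let $P_0\subseteq P$ be subspaces of $V$. Suppose that every member of $\mathcal A$ lies in a member of $\mathcal D$, and let $B\subseteq B'$ be the spans of $\mathcal A$ and $\mathcal A+\mathcal D$. If $\Phi=P\cap(B+P_0)$ equals $P\cap(B'+P_0)$, then $\Phi$ does not depend on the general elements $g_i$. If moreover $P_0=0$, then $\Phi=0$ or $B=V$.*

*Proof.* Replace $g_i$ by the group element attached to a member of $\mathcal D$ containing $W_i$. The new $\Phi$ lies in $P\cap(B'+P_0)=\Phi$ and has the same dimension. So $\Phi$ is independent of each $g_i$, and hence constant.

If $P_0=0$, the constant space $\Phi$ lies in $g^{-1}B$ for general $g$. Thus $B$ contains the submodule generated by $\Phi$. ∎

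**Corollary 2.2.** *Let $U\subseteq V$ have dimension $u$.*

(a) *If all members of $\mathcal A$ lie in $U$ and $\operatorname{rel}\mathcal A>0$, then $\operatorname{cod}\mathcal A\le\binom u2$.*

(b) *If $\operatorname{cod}(\ell U)>0$, then $\operatorname{rel}(\ell U)\le\binom u2$.*

*Proof.* Append copies of $U$ one at a time and record the increments in the dimension of the span. An increment is $0$ only when the span is already $V$. By Lemma 2.1 with $P=U$ and $P_0=0$, an increment strictly between $0$ and $u$ is followed by a smaller one.

In (a), some member meets the sum of the others, so the first increment is less than $u$. In (b), start from the empty list. Then $\operatorname{rel}(\ell U)$ is the sum of the shortfalls of the first $\ell$ increments from $u$. The non-zero shortfalls are distinct and less than $u$. ∎

### 2.2. Pencils

A *$j$-limit* is a $je$-dimensional subspace in the closure, in the Grassmannian, of the set of direct sums of $j$ tangent spaces. It contains a tangent space. By semicontinuity, a defective configuration stays defective when $j$ copies of $T$ are replaced by a $j$-limit.

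A *pencil* is a pair $U_-\subset U_+$ of subspaces of dimensions $3e-1$ and $3e+1$ such that every subspace strictly between them is a $3$-limit. The next lemma is a simple instance of the technique of generic points on flats [Lo].

**Lemma 2.3.** *Let $U_\pm$ be a pencil, and let $\mathcal A+3\ell T$ be a defective configuration whose members have total dimension $ke$. Then either $\mathcal A+\ell U_-$ is defective with $\operatorname{cod}>\ell-e$, or $\mathcal A+\ell U_+$ is defective with $\operatorname{rel}>\ell-e$.*

*Proof.* Replace $3\ell T$ by general members $L_1,\dots,L_\ell$ of the pencil. The result is defective; let $B$ be its span. If $\mathcal A+\ell U_-$ has a relation, it is defective.

Otherwise, for some $i$ there is a relation whose component in $g_iL_i$ is not in $g_iU_-$. By symmetry this holds for every $i$. So $g_iL_i\subseteq B_i+g_iU_-$, where $B_i$ is the sum of the other members. The right-hand side does not depend on $L_i$, so it contains $g_iU_+$. Hence $\mathcal A+\ell U_+$ has span $B$ and is defective.

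The inequalities follow from (1). ∎

**Proposition 2.4.** *If $X$ is defective and has a pencil, then $N<14(n+2)^3$.*

*Proof.* Write $k=3\ell+s$ with $0\le s\le2$, and apply Lemma 2.3 with $\mathcal A=sT$. In the first case, Corollary 2.2(a) gives $\ell-e<\binom{3e+1}2$. In the second, Corollary 2.2(b) gives $\ell-3e<\operatorname{rel}(\ell U_+)\le\binom{3e+1}2$.

In both cases $\ell+1\le\frac92e(e+1)$. Therefore
$$N<(k+1)e\le\tfrac{27}2e^2(e+1)<14(e+1)^3.\qquad∎$$

### 2.3. Ladders

Corollary 2.2 spends a whole copy of $U$ to lower an increment by one. We now show that about one tangent space is enough, provided that the configuration also contains subspaces of the intermediate sizes.

A *ladder of length $j$* is a chain of *rungs* $0=F_0\subseteq F_1\subseteq\dots\subseteq F_j$ such that $F_1$ is a tangent space, each $F_i$ lies in an $i$-limit, and
$$\dim\,(B+F_i)/B\le b(B)\quad\text{for all subspaces }B\supseteq F_{i-1}. \tag{2}$$
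A subspace *sits on* the ladder *with error $\le\delta$* if it contains $F_j$ with codimension at most $\delta$.

**Lemma 2.5.** *Fix finitely many ladders and a subspace $E$. Suppose that each member $W$ of $\mathcal A$ is assigned to a rung $F$ with $F\subseteq W\subseteq F+E$, and that each non-zero rung has at least $e$ members. If the span $B$ has $b=b(B)<e$, then*
$$\operatorname{cod}\mathcal A\le\sum_{h=1}^b(h+2\dim E).$$

*Proof.* We keep a zero subspace in the list at all times, assigned to the common rung $F_0$. A *move* takes two members on consecutive rungs $F_{i-1},F_i$ of one ladder and replaces both by $F_i+E$, keeping their group elements. By (2), a move raises $\dim B$ by at most $b(B)+2\dim E$. The new span contains the old one, and also the span obtained from the old list by interchanging the two group elements.

Suppose that no move enlarges $T\cap B$. Then $T\cap B$, as a function of the group elements, is invariant under all these interchanges. Since every rung is occupied, they generate all permutations. The function does not depend on the group element of the zero member, so it is constant. As in Lemma 2.1, it follows that $T\cap B=0$ or $B=V$.

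So as long as $0<b(B)<e$, some move lowers $b(B)$. We reach $V$ after fewer than $e$ moves, and no non-zero rung is emptied on the way. Adding up the increases gives the bound. ∎

**Lemma 2.6.** *Let $\eta\in\{0,1\}$, let $M$ be a positive integer, and put $\phi(b)=\sum_{h=1}^b(\eta h+M)$. Suppose that $\operatorname{rel}\mathcal A=0$ and that $\mathcal A+sT$ is defective. Suppose also that for $0\le i\le s$ the span $B$ of $\mathcal A+iT$ has codimension at most $\phi(b(B))$ whenever $b(B)<e$. Then*
$$\operatorname{rel}(\mathcal A+sT)+\operatorname{cod}(\mathcal A+sT)\le\eta\binom{e+1}2+Me(1+\log e).$$

*Proof.* Put $c_i=\operatorname{cod}(\mathcal A+iT)$ and $b_i=c_i-c_{i+1}$. Then $\operatorname{rel}(\mathcal A+sT)=\sum_{i<s}(e-b_i)$ and $0<b_s<e$. Let $h(c)$ be the least $h$ with $c\le\phi(h)$, and put $h_0=h(c_s)<e$.

If $b_i<e$, each of the $b_i$ integers $c\in(c_{i+1},c_i]$ has $h(c)\le b_i$. So $e-b_i\le\sum_c\,(e/h(c)-1)$, summed over these $c$. Hence
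$$\operatorname{rel}+\operatorname{cod}\le\sum_{h=h_0}^{e-1}(\eta h+M)\frac{e-h}h+\phi(h_0)\le\eta\left[\binom{e-h_0+1}2+\binom{h_0+1}2\right]+Me\sum_{h=1}^e\frac1h ,$$
which gives the claim. ∎

We use the metric $\operatorname{dist}(W,W')=\dim\,(W+W')/(W\cap W')$ on subspaces.

**Proposition 2.7.** *Let $X$ be defective. Suppose that a pencil $U_\pm$ sits on a ladder of length $3$ and that two $j$-limits $L\neq L'$ sit on one ladder of length $j$, all with error $\le\delta$. Put $\rho=\dim L/(L\cap L')$. Then*
$$N\le\frac j{2\rho}\,e^3+O(e^2\log e),$$
*where the implied constant depends only on $j$ and $\delta$.*

*Proof.* We may assume that $e$ and $k/e$ are large. By Proposition 2.4, $k=O(e^2)$.

*Step 1: several consecutive defective configurations.* For each non-zero rung $F_i$ of either ladder, take $2e$ copies of an $i$-limit containing it. Call the resulting list $\mathcal B$. By (2), $F_i$ has codimension at most $\delta$ in this limit.

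Let $\ell=c_1e$, and choose $s\in[c_2e,c_2e+2j)$ and $m$ so that
$$\mathcal B+mL+mL'+sT+3\ell T$$
has total dimension $ke$. The integer constants $c_1,c_2$ are chosen below. This configuration is defective, and $k=2jm+O(e)$. Lemma 2.3 gives a defective configuration
$$\mathcal A=\mathcal B+mL+mL'+sT+\ell U_\pm$$
in which $\operatorname{cod}$ or $\operatorname{rel}$ exceeds $(c_1-1)e$.

Let $\mathcal D$ consist of one copy of each subspace used in $\mathcal A$. It has total dimension $O(e)$. For $c_1$ large, $\mathcal A_t=\mathcal A+t\mathcal D$ is therefore defective for all $0\le t\le2\delta+1$ or for all $-2\delta-1\le t\le0$. Here negative $t$ means deleting members.

*Step 2: increasing the defect.* Put $P=L+L'$ and $P_0=L\cap L'$, so that $\dim P/P_0=2\rho\le2\delta$. Let $B_t$ be the span of $\mathcal A_t$. The spaces $P\cap(B_t+P_0)$ increase with $t$, so they agree for two consecutive values $t-1,t$ in our range. By Lemma 2.1 their common value is a fixed subspace $\Phi$ between $P_0$ and $P$.

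Let $L_i$ run over the $2(m+t)$ copies of $L$ and $L'$ in $\mathcal A_t$. Deleting one of them leaves a list containing $\mathcal A_{t-1}$, so $g_i\Phi\subseteq B_t$. Replacing every $L_i$ by $L_i+\Phi$ thus preserves the span, and raises $\operatorname{rel}$ by $\sum_i\dim\,(L_i+\Phi)/L_i$.

In this enlarged list, the members other than the $i$-th lie in the span of $\mathcal A_t$ formed with a new general element in place of $g_i$. So the $i$-th component of every relation lies in $g_i\Phi$. Shrinking every $L_i+\Phi$ to $\Phi$ therefore preserves all relations, and raises $\operatorname{cod}$ by $\sum_i\dim\,(L_i+\Phi)/\Phi$.

The resulting configuration $\mathcal C$ is defective. By the triangle inequality,
$$\operatorname{rel}\mathcal C+\operatorname{cod}\mathcal C\ge\sum_i\operatorname{dist}(L_i,\Phi)\ge2\rho(m+t). \tag{3}$$

*Step 3: bounding the defect.* Every member of $\mathcal C$ lies between $F$ and $F+E$ for a rung $F$ and one fixed space $E$ of dimension $O(1)$. In particular, all members lie in one space of dimension $O(e)$.

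Remove from $\mathcal C$ the $s+t$ copies of $T$ that do not come from $\mathcal B$. The remaining members have total dimension at most $N+O(e^2)-c_2e^2$, where the implied constant does not depend on $c_2$. For $c_2$ large they have no relations, by Corollary 2.2(a).

Lemmas 2.5 and 2.6, with $\eta=1$, now bound the left-hand side of (3) by $\frac12e^2+O(e\log e)$. Since $k=2jm+O(e)$ and $N<(k+1)e$, the proposition follows. ∎

## 3. Two collisions

### 3.1. A polynomial map

Let $v_\lambda\in V$ be a highest weight vector, and let $\mathfrak u$ be the nilradical opposite to the stabiliser of $Kv_\lambda$. The polynomial map $\psi(z)=\exp(z)v_\lambda$ on $\mathfrak u$ parametrises an open subset of $X$.

Filter $V$ by the spaces $U_i(\mathfrak g)v_\lambda=U_i(\mathfrak u)v_\lambda$. The associated graded space $R(\lambda)$ is a quotient of $S(\mathfrak g)$, and hence a commutative graded algebra with $R_1\cong\mathfrak u$. For $f\in S^i\mathfrak u$, the derivative $[f]:=\partial_f\psi(0)$ lies in the $i$-th step of the filtration and has class $f$ in $R_i$.

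In a commutative graded algebra, call a tuple $(u_1,\dots,u_p)$ of elements of degree one *$h$-free* if its monomials of degree $h$ are linearly independent. Call it *good* if it is $3$-free and every equation $\sum u_sw_s=0$ with $w_s$ of degree one is a combination of the Koszul equations $u_su_t-u_tu_s=0$. Both conditions are open and pass to subtuples.

**Lemma 3.1.** *Suppose that $R(\lambda)$ has a good $p$-tuple, with $p\ge2$. Then $X$ has a pencil that sits on a ladder of length $3$ with error $\le4$. It also has two $(p+1)$-limits with $\rho=\binom p2$ that sit on one ladder of length $p+1$ with error $\binom{p+1}2$.*

*Proof.* Let $\Lambda\subseteq\mathfrak u$ be the span of the tuple, and let $T$ be the tangent space at $v_\lambda$. Put $F_1=T$ and $F_{i+1}=F_i+[u_i\mathfrak u]$. Modulo $T$, the vector $\epsilon^{-1}\partial_w\psi(\epsilon u_i)$ tends to $[u_iw]$ as $\epsilon\to0$. This gives (2). Goodness implies that $\dim F_{p+1}=(p+1)e-\binom{p+1}2$ and that $S^3\Lambda$ embeds into $V/F_{p+1}$.

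Take a basis $w_1,\dots,w_p$ of $\Lambda$ and put $w_0=0$. As $\epsilon\to0$, the limit of the sum of the tangent spaces at the points $\psi(\epsilon w_a)$ contains $F_{p+1}$. For $w=w_b-w_a$ it also contains
$$\lim_{\epsilon\to0}\epsilon^{-3}\bigl(\epsilon\,\partial_w\psi(\epsilon w_a)+\epsilon\,\partial_w\psi(\epsilon w_b)+2\psi(\epsilon w_a)-2\psi(\epsilon w_b)\bigr)=\tfrac16[w^3].$$
These $\binom{p+1}2$ cubes are independent, so together with $F_{p+1}$ they span a $(p+1)$-limit. Using fewer points shows that each $F_i$ lies in an $i$-limit.

For $w_a=\tau_au_a$, the cubes span the same space as the elements $u_a^3$ and $\tau_au_a^2u_b-\tau_bu_au_b^2$. Taking the $\tau_a$ once all equal and once all distinct gives $\rho=\binom p2$.

For a good pair, a general hyperplane of $S^3\Lambda$ is spanned by the cubes of three pairwise independent vectors. These can be scaled to $w_1,w_2,w_1-w_2$. So every hyperplane of $F_3+[S^3\Lambda]$ containing $F_3$ is a $3$-limit, and we obtain a pencil. ∎

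**Lemma 3.2.** *Let $u',u''$ be $p$-tuples in graded algebras $R',R''$, and let $u=u'\otimes1+1\otimes u''$.*

(a) *If $u'$ is $h'$-free and $u''$ is $h''$-free, then $u$ is $(h'+h'')$-free.*

(b) *If $u'$ is $2$-free and $u''$ is $1$-free, then $u$ is good.*

(c) *If $u'$ is good, then $u$ is good.*

*Proof.* Part (a) holds because the polarisation map $S^{h'+h''}\to S^{h'}\otimes S^{h''}$ is injective.

For (b), suppose that $\sum u_s(w_s'+w_s'')=0$. The part of bidegree $(1,1)$ shows that each $w'_s$ lies in the span of $u'$. The part of bidegree $(2,0)$ then shows that $w'$ is a Koszul solution. After subtracting the corresponding Koszul solution for $u$ we have $w'=0$, and bidegree $(1,1)$ gives $w''=0$.

In (c), $w'$ is a Koszul solution by hypothesis, and we finish in the same way. ∎

The inclusion $V(\lambda'+\lambda'')\subseteq V(\lambda')\otimes V(\lambda'')$ induces a homomorphism $R(\lambda'+\lambda'')\to R(\lambda')\otimes R(\lambda'')$ that is injective in degree one. So Lemma 3.2 applies to sums of dominant weights, with tuples coming from general elements of $\mathfrak g$.

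A fundamental weight $\omega$ of a classical group gives a spinor variety in $\mathbb P(\Lambda^{\rm ev}K^m)$, or an ordinary or isotropic Grassmannian of $r$-spaces in $K^m$, with $r\le m/2$, in its Plücker embedding. Define the *degree* of $\omega$ to be $3$ in the first case and $r$ in the second. Define its *width* to be $m$ and $m-r$, respectively.

**Lemma 3.3.** *Let $h\le3$. If $\omega$ has degree at least $h$ and width at least $h(p+1)$, then a general $p$-tuple in $R(\omega)$ is $h$-free, and good if $h=3$.*

*Proof.* Let $E=E_0\oplus\dots\oplus E_h$, where $E_i$ has basis $a_i,b_{i1},\dots,b_{ip}$ for $i\ge1$. Consider the tuple $u_s=\sum_{i=1}^h a_i\wedge b_{is}$ in $\Lambda^{\rm ev}E$. It is $h$-free by Lemma 3.2(a).

Let $h=3$ and $\sum u_sw_s=0$. Consider the components of the $w_s$ in $E_i\wedge E_{i'}$, where $i\ne i'$ or $i=i'=0$, and choose $l\in\{1,2,3\}\setminus\{i,i'\}$. The part of the equation in $\Lambda^2E_l\otimes(E_i\wedge E_{i'})$ shows that these components vanish. So the $w_s$ lie in $\bigoplus_{i\ge1}\Lambda^2E_i$, and $u$ is good by Lemma 3.2(b).

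For a spinor variety $R(\omega)=\Lambda^{\rm ev}K^m$, and we are done.

For a Grassmannian with base point $A\subset K^m$, there is a homomorphism $R(\omega)\to\Lambda^{\rm ev}(A^*\oplus K^m/A)$. In degree one it is the inclusion of $R_1$ into $\operatorname{Hom}(A,K^m/A)$. Choose $A_1\subseteq A$ of dimension $h$. Every linear map $A_1\to A_1^\perp/A$ extends to an element of $R_1$; in the ordinary case read $A_1^\perp=K^m$. Since $\dim A_1^\perp/A\ge hp$, there is a tuple whose values on a basis of $A_1$ are $hp$ independent vectors. The closure of its $\mathrm{GL}(A)$-orbit contains the tuple $u$ above, and openness finishes the proof. ∎

### 3.2. Collisions in a fibre

Let $X=Y\times Z\subseteq\mathbb P(W\otimes W')$. Take linearly independent vectors $y_1,\dots,y_j$ on the cone over $Y$, with tangent spaces $T_a\subseteq W$. Put
$$\mathcal S=\{(w_a)\in\textstyle\bigoplus T_a\mid\sum w_a=0\},\qquad\Delta_t(w)=\sum t_aw_a\in W/\langle y_1,\dots,y_j\rangle\quad(t\in K^j).$$
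Fix a curve $z(\epsilon)=z+\epsilon\zeta+\cdots$ on the cone over $Z$, with $z$ and $\zeta$ independent. Let $F_i$ be the sum of the tangent spaces of $X$ at $y_1\otimes z,\dots,y_i\otimes z$.

**Lemma 3.4.** *If $\Delta_t$ is injective on $\mathcal S$, then $F_j+\Delta_t(\mathcal S)\otimes\zeta$ is a $j$-limit. It sits on the ladder $(F_i)$ with error $\dim\mathcal S$.*

*Proof.* We have $\dim F_j=je-\dim\mathcal S$, so the space in question has dimension $je$. For $w\in\mathcal S$, the sum of the tangent spaces at the points $y_a\otimes z(\epsilon t_a)$ contains $\epsilon^{-1}\sum w_a\otimes z(\epsilon t_a)$. This tends to $\sum t_aw_a\otimes\zeta$. The ladder conditions are immediate. ∎

## 4. Secant dimensions of $Y\times\mathbb P^1$

*Proof of Theorem 1.1.* Let $Y\subseteq\mathbb PW$, and let $H\subseteq \mathrm{GL}(W)$ be the identity component of the stabiliser of $Y$. It is reductive and contains the scalars. Call a cocharacter *minuscule* if it pairs to $0$ or $\pm1$ with every root. In each case there is a dominant minuscule cocharacter $\mu$ whose weights on $W$ lie in $\{0,1,2\}$. Weight $2$ gives the highest weight line, and weights $\ge1$ give the tangent space there.

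Take general points $(y_i,t_i)\in Y\times\mathbb A^1$. Let $\mathcal E\subseteq W^*\otimes\mathcal O_{\mathbb P^1}$ be the sheaf of all $f$ with
$$f(t_i)|_{T_{y_i}}=0,\qquad f'(t_i)(y_i)=0\qquad(i=1,\dots,k). \tag{4}$$
By Terracini's lemma, $kX$ has codimension $h^0(\mathcal E(d))$. It is defective exactly when $h^0(\mathcal E(d))$ and $h^1(\mathcal E(d))$ are both non-zero.

For a cocharacter $\nu$ put
$$\mathcal E_\nu=\bigoplus_\chi W_\chi^*\otimes\mathcal O(-\langle\chi,\nu\rangle\infty)\subseteq W^*\otimes K(t).$$
Let $\nu_k$ be the unique dominant minuscule cocharacter congruent to $k\mu$ modulo coroots. We claim that some $g\in H(K(t))$, regular on $\mathbb A^1\setminus\{t_1,\dots,t_k\}$, carries $\mathcal E$ to $\mathcal E_{\nu_k}$. This is clear for $k=0$.

Assume it for $k$, and add a general point $(y,t_{k+1})$. The Lie algebra of $H$ moves $y$ within $T_y$, so $g$ turns the conditions (4) for $y$ into those for the general point $g(t_{k+1})y$. The positive maximal unipotent subgroup preserves $\mathcal E_{\nu_k}$, and its orbit through the lowest weight line is dense in $Y$. So we may take the new point to be this line.

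The conditions now say that the $W_\chi^*$-component vanishes to order $\langle\chi,w_0\mu\rangle$ at $t_{k+1}$, where $w_0$ is the longest element of the Weyl group. Applying $(w_0\mu)(t-t_{k+1})$ gives $\mathcal E_{\nu_k+w_0\mu}$. On positive roots, $\nu_k$ takes values in $\{0,1\}$ and $w_0\mu$ takes values in $\{0,-1\}$. So their sum is minuscule, and hence Weyl-conjugate to $\nu_{k+1}$. This proves the claim.

It follows that $\mathcal E\cong\bigoplus\mathcal O(-c)$, where $c$ runs over the weights of $\nu_k$ on $W$. Up to a common shift, these depend only on the class of $k\mu$ in the fundamental group of the adjoint group. The shift is fixed by $\sum c=ke$. The results are as follows, with $i,i'$ denoting remainders.

| $Y$ | $k$ | $c$ | multiplicities of $c,\ c+1,\ c+2$ |
|---|---|---|---|
| $\mathbb P^{p-1}\times\mathbb P^{q-1}$ | $ap+i=a'q+i'$ | $a+a'$ | $(p-i)(q-i'),\ *,\ ii'$ |
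| $v_2(\mathbb P^{p-1})$ | $ap+i$ | $2a$ | $\binom{p-i+1}2,\ *,\ \binom{i+1}2$ |
| $\mathrm{Gr}(2,p)$ | $(ap+i)/2$ | $2a$ | $\binom{p-i}2,\ *,\ \binom i2$ |
| $Q^m$ | $2a+i$ | $2a$ | $(m+2,0,0)$, $(1,m,1)$ |
| spinor tenfold | $4a+i$ | $3a$ | $(16,0,0)$, $(5,10,1)$, $(0,8,8)$ for $i\le2$ |
| | $4a+3$ | $3a+1$ | $(1,10,5)$ |
| Cayley plane | $3a+i$ | $2a$ | $(27,0,0)$, $(10,16,1)$, $(1,16,10)$ |

Thus $kX$ is defective exactly when $d=c$ and both outer multiplicities are positive. The first of them is then the codimension. For a point or a projective space, at most two consecutive weights occur, so no $kX$ is defective. ∎

*Proof of Theorem 1.2(3).* Put $k=\frac12n(n+3)$, so that $N=(n+1)k=ke$. The bundle $\mathcal O(1,n/2)$ on $Q^{n-1}\times\mathbb P^1$ has $k+1$ independent sections. So some non-zero section vanishes at $k$ general points, and its square is a hyperplane section singular at all of them. Hence $kX\ne\mathbb PV$. Finally, $v_2(Q^{n-1})$ is not in the table for $n\ge4$. ∎

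**Proposition 4.1.** *Let $X=Y\times v_d(\mathbb P^1)$ with $d\ge3$. If $Y$ is not a point, a linear projective space, or a variety in the table, then $X$ has a pencil.*

*Proof.* Let $Y\subseteq\mathbb PW$ have highest weight $\lambda$ and dimension $m$.

*Case 1: $\lambda-w_0\lambda$ is not a sum of at most two positive roots.* Then $R_3(\lambda)\ne0$, so a general $v\in R_1(\lambda)$ has $v^3\ne0$. Also, the tangent spaces at the highest and lowest weight vectors have no weight in common, so $\dim 2Y=2m+1$.

By Fulton and Hansen [FH], the tangential variety of a smooth projective $m$-fold either has dimension $2m$ or equals the secant variety. Here it must have dimension $2m$. Its dimension is $m$ plus the rank of $v\colon R_1\to R_2$, so this map is injective. It follows at once that $(t,v)$ is a good pair in $R(\lambda)\otimes K[t]/(t^{d+1})$, the graded algebra of $X$. Lemma 3.1 gives a pencil.

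*Case 2: $\lambda-w_0\lambda$ is such a sum.* These weights are known (compare [Ka]), and we recall the argument. For a simple factor with highest root $\theta$, call $\langle\lambda,\theta^\vee\rangle$ the *level*. Every positive root other than $\theta$ pairs to at most $1$ with $\theta^\vee$.

If there are two simple factors, then $\lambda-w_0\lambda=\theta$ on each, and $Y$ is a product of two projective spaces. If there is one, the level is at most $2$. Level $2$ forces $\lambda-w_0\lambda=2\theta$, so $Y$ is an adjoint variety or a quadratic Veronese variety.

At level $1$ in the classical types, the standard coordinates of $\lambda-w_0\lambda$ have absolute values adding up to at most $4$. This leaves projective spaces, quadrics, ordinary and symplectic Grassmannians of lines, and the spinor tenfold. In the exceptional types it leaves $Q^5$, the Cayley plane, and the highest short root of $F_4$. The weight $\omega_7$ of $E_7$ is excluded because $\alpha_7$ has coefficient $3$ in $2\omega_7$.

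By our hypothesis, $\lambda$ is therefore the highest root in a type other than $A_1$ and $C$, or the highest short root of $F_4$ or of $C_r$ with $r\ge3$. In each case the Weyl orbit of $\lambda$ contains roots with $\beta_1+\beta_2+\beta_3=0$. In the short case we take $\beta_1,\beta_2$ simple. Let $y_a$ have weight $\beta_a$, and use the notation of §3.2.

Non-zero weights of $W$ have multiplicity one, and every weight $\chi$ of $T_a$ satisfies $(\chi,\beta_a)\ge0$. In particular $y_b\notin T_a$ for $b\ne a$. A non-zero weight $\chi$ of all three $T_a$ would be orthogonal to all $\beta_a$. Then $\alpha=\beta_1-\chi$ would be a root with $\langle\beta_2,\alpha^\vee\rangle=-|\beta_1|^2/|\alpha|^2\in(-1,0)$, which is impossible.

The zero weight space of $T_a$ is the line $\mathfrak g_{-\beta_a}y_a$. These three lines are distinct and coplanar. In the adjoint case they are spanned by the coroots. In the short case, the lines belonging to the short simple roots span the zero weight space of $W$, and their number is its dimension. So the first two lines are distinct. The third is the image of either of them under the reflection in the other root, and that reflection changes a zero weight vector only along its own line.

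Choose generators $w_a$ of these lines with $w_1+w_2+w_3=0$. Then $\mathcal S$ is spanned by $(w_1,w_2,w_3)$ and the relations coming from the spaces $T_a\cap T_b$. For distinct $t_a$, the map $\Delta_t$ is injective with image
$$\bigoplus_{a<b}(T_a\cap T_b)\ \oplus\ K\textstyle\sum t_aw_a .$$
The last summand is a general line in $\langle w_1,w_2\rangle$. Lemma 3.4 now gives a pencil, which sits on a ladder with error $\le\dim\mathcal S+1$. ∎

## 5. Secant dimensions for $N\ge14(n+2)^3$

**Lemma 5.1.** *Let $\lambda=\omega$ be fundamental. If $N>2(n+2)^{3/2}$, then $R(\omega)$ has a $2$-free pair. If $N>(n+2)^3$, it has a good pair.*

*Proof.* In the classical types we use Lemma 3.3 with $p=2$. Spinor varieties with $m\le8$ satisfy $N\le2(n+2)^{3/2}$, and the others have a good pair.

A Grassmannian has a $2$-free pair unless $r=1$ or $2\le r\le m-r\le5$. In these cases $N\le2(n+2)^{3/2}$; the closest are $(N,n)=(132,15)$ and $(252,25)$. It has a good pair unless $r\le2$ or $3\le r\le m-r\le8$. In the first case $N\le\binom{m+1}2$ and $n\ge m-2$. In the second, $N\le\binom{r+8}8$ and $n\ge\binom{r+1}2$. Both give $N\le(n+2)^3$.

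In the exceptional types, the weights of level $1$ and the adjoint weights have
$$(N,n)=(7,5),(26,15),(27,16),(56,27),(14,5),(52,15),(78,21),(133,33),(248,57),$$
and nothing is claimed for them. The other weights of level $2$ have
$$(N,n)=(273,20),(351,25),(912,42),(1539,42),(3875,78),$$
and only a $2$-free pair is claimed. So let $\omega\ne\theta$ have level $l\ge2$. We find an $l$-free pair that is good if $l\ge3$.

Let $\alpha$ be the simple root not orthogonal to $\theta$. It is long and orthogonal to $\omega$. The roots $\theta-\alpha,\alpha,\theta$ give a copy of $\mathfrak{sl}_3$ with root vectors $e_{12},e_{23},e_{13}$. Under it, $v_\omega$ generates $S^lK^3$.

Grade $\mathfrak u$ by the absolute value of the coefficient of the simple root belonging to $\omega$. Then $e_{31}$ and $e_{21}$ have maximal degree. So a product of $i$ root vectors of $\mathfrak u$, all but at most one equal to $e_{31}$ or $e_{21}$, has larger degree than any product of fewer factors. A linear equation among such products holds in $R_i$ only if it holds on $v_\omega$. In particular $(e_{31},e_{21})$ is $l$-free.

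Let $l\ge3$, and suppose that $e_{31}w+e_{21}z=0$ with $w,z\in\mathfrak uv_\omega$. We may assume that $w\in\mathfrak u_{-\beta}v_\omega$ and $z\in\mathfrak u_{-\beta-\alpha}v_\omega$. If both lie in $\langle e_{31},e_{21}\rangle v_\omega$, the solution is a Koszul solution by $2$-freeness.

Otherwise neither involves $e_{31}$ or $e_{21}$, and both are killed by $e_{13}$ and $e_{12}$. Applying these two operators gives $cw=e_{23}z$ and $c'z=e_{32}w$ with integers $c,c'\ge l-1\ge2$. So $e_{23}e_{32}w=cc'w$. But $\alpha^\vee$ has only the weights $0,\pm1$ on $\mathfrak uv_\omega$, so $e_{23}e_{32}$ has only the eigenvalues $0$ and $1$ there. Hence $w=z=0$. ∎

**Proposition 5.2.** *Suppose that $X$ has no factor $v_d(\mathbb P^1)$ with $d\ge3$ and that $R(\lambda)$ has no good pair. Then $\lambda$ is a sum of at most five fundamental weights, and $N<14(n+2)^3$.*

*Proof.* Write $\lambda$ as a sum of fundamental weights. Call a summand *thin* if it belongs to a factor $\mathrm{SL}_2$, and *thick* otherwise. Each thin weight occurs at most twice.

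A thick weight, or a sum of two different thin ones, has a $1$-free pair. By Lemma 3.2, $\lambda$ does not contain three disjoint pieces of this kind. This leaves three cases.

- There is no thick summand and there are at most five thin ones. Then $N\le32$.
- There is one thick summand and there are at most three thin ones. The thick one has no good pair by Lemma 3.2(c), so $N\le8(n+2)^3$ by Lemma 5.1.
- There are two thick summands, and the thin ones are all equal. Neither thick one has a $2$-free pair by Lemma 3.2(b), so $N\le3\cdot4(n+2)^3$ by Lemma 5.1. ∎

*Proof of Theorem 1.2(1).* Suppose that $X$ is non-standard and $N\ge14(n+2)^3$. If $X$ has a factor $v_d(\mathbb P^1)$ with $d\ge3$, it has a pencil by Theorem 1.1 and Proposition 4.1. Otherwise it has one by Proposition 5.2 and Lemma 3.1. This contradicts Proposition 2.4. ∎

## 6. Secant dimensions for large $n$

Fix an integer $j\ge8$; implied constants now depend on $j$. We will show that every non-standard $X$ satisfies
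$$N\le\frac j{2\rho}\,e^3+O(e^2\log e), \tag{5}$$
with $\rho=j-2$ for the varieties listed in Theorem 1.3, and $\rho=\binom j2-3j$ for all others.

As $j\to\infty$, the coefficient of $e^3$ tends to $\frac12$ and to $0$, respectively. By Theorem 1.2(1) there are only finitely many non-standard varieties of each dimension. So (5) implies Theorems 1.2(2) and 1.3, and in proving it we may assume that $n$ is large.

Write $X=Y\times Z$, where $Y$ collects the simple factors of rank at least $6j$. These are classical, and their fundamental weights have width at least $3j$. Let $D$ be the sum of the degrees of the fundamental summands of the weight of $Y$.

### 6.1. The cases where $D\ge3$ or $Z$ is large

If $D\ge3$, Lemmas 3.2 and 3.3 give a good $(j-1)$-tuple.

The simple factors of $Z$ have bounded dimension. So if $\dim Z$ exceeds a suitable constant, they can be grouped into three products of dimension at least $j-1$ each. Lemma 3.2 then again gives a good $(j-1)$-tuple.

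In both situations, Lemma 3.1 and Proposition 2.7 give (5), even with $\rho=\binom{j-1}2$. From now on $\dim Z=O(1)$, and hence $D\in\{1,2\}$.

### 6.2. The cases where $D=2$

Here $Y$ is either one of
$$\tilde Y=v_2(\mathbb PA),\qquad\mathbb PA\times\mathbb PA',\qquad\mathrm{Gr}(2,A),$$
or one of the six varieties in Theorem 1.3. In the latter case it lies in such a $\tilde Y$ with codimension at most $3$.

If $Z$ is a point, a line or a conic, then $N=O(n^2)$. If $\dim Z\ge2$, there is a good pair by Lemmas 3.2 and 3.3. If $Z=v_d(\mathbb P^1)$ with $d\ge3$, then $Y\ne\tilde Y$ and Proposition 4.1 applies. In Case 2 of its proof the spaces $T_a\cap T_b$ have dimension at most $4$ for our $Y$. So we may assume that there is a pencil sitting on a ladder of length $3$ with bounded error.

Let $A_0$ be the quadratic space with basis $x_1,\dots,x_j$, where $\langle x_a,x_a\rangle=0$ and $\langle x_a,x_b\rangle=1$ for $a\ne b$. It is non-degenerate. Map $A_0$ to the cone over $\tilde Y$ by
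$$\sigma(x)=(\iota x)^2,\qquad\iota x\otimes\iota'x,\qquad\text{or}\qquad\iota x\wedge\iota'x .$$
Here $\iota,\iota'$ are injective linear maps, with independent images in the last case. For a quadric factor we use an isometric embedding. For flags and isotropic lines we require $(\iota x,\iota'x')=\langle x,x'\rangle$, and for isotropic lines also that both images are isotropic.

Put $y_a=\sigma(x_a)$; these vectors lie on the cone over $Y$. In a suitable basis, the tangent spaces $\tilde T_a$ of $\tilde Y$ at the $y_a$ are coordinate subspaces. Each basis vector lies in at most two of them, and the basis vector $y_a$ lies only in $\tilde T_a$.

The relations among the $\tilde T_a$ are therefore the arrays $\omega_{ab}=-\omega_{ba}\in\tilde T_a\cap\tilde T_b$, with components $w_a=\sum_b\omega_{ab}$. For such an array,
$$\Delta_t(\omega)=\sum_{a<b}(t_a-t_b)\,\omega_{ab}.$$
So $\Delta_t$ is injective when the $t_a$ are distinct. The space $\mathcal S$ is cut out by the conditions $w_a\in T_a$, and hence $\binom j2-3j\le\dim\mathcal S\le4\binom j2$.

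If $\dim Z\ge2$, apply Lemma 3.4 with two directions $\zeta$ that are independent modulo $z$. The two limits have $\rho=\dim\mathcal S$, and Proposition 2.7 gives (5).

Now let $Z$ be a curve, and write $xx'$ for the polarisation of $\sigma$. The map $\sigma$ sends isotropic vectors to the cone over $Y$, and one of the equations of $Y$ in $\tilde Y$ pulls back to $\langle x,x\rangle$. So $x_ax\in T_a$ if and only if $\langle x_a,x\rangle=0$.

Apply Lemma 3.4 with general $t$ and with $t'_a=t_a^2$. The two limits have $\rho=\dim\,(\mathcal S+\Theta\mathcal S)/\mathcal S$, where $\Theta$ multiplies $\omega_{ab}$ by $t_a+t_b$. For $c=3,\dots,j$ define $\omega^c\in\mathcal S$ by
$$\omega_{12}=x_1x_2,\qquad\omega_{2c}=x_2x_c,\qquad\omega_{c1}=x_cx_1,$$
with zero entries for all other pairs. The component $w_c$ of $\Theta\omega^{c'}$ is zero for $c'\ne c$. For $c'=c$ it is
$$x_c\bigl((t_c+t_1)x_1-(t_c+t_2)x_2\bigr),$$
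which is not in $T_c$. So the $\Theta\omega^c$ are independent modulo $\mathcal S$, and $\rho\ge j-2$. Proposition 2.7 gives (5).

### 6.3. The cases where $D=1$

Here $Y$ is $\mathbb PA$ or a quadric in it, $G=G_1\times G_2$, and $V=A\otimes W'$. Also $\dim A-1\le e\le\dim A+O(1)$. We show that $N=O(e^2\log e)$, and may assume that $\dim W'\ge3$.

If $X$ has no pencil, then Proposition 5.2 applies, by Lemma 3.1 and Proposition 4.1. It shows that $\dim W'=O(1)$, and we are done. So let $U_\pm$ be a pencil.

The tangent space at $y\otimes z$ has bounded distance from $A\otimes z$. By semicontinuity, every $3$-limit has bounded distance from a space $A\otimes W'_0$ with $\dim W'_0=3$. Hence
$$\operatorname{dist}(W,gW)=O(1)\qquad\text{for }W\in\{T,U_-,U_+\},\ g\in G_1. \tag{6}$$

Let $B$ be the span of a configuration made of these three subspaces, with $b=b(B)<e$. We claim that $B$ has codimension $O(b)$.

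If $b\ge\dim A-1$, then by Lemma 2.1 a bounded number of extra copies of $U_+$ brings $b$ below $\dim A-1$. They add $O(e)=O(b)$ dimensions. So assume that $b<\dim A-1$. For general $z$ on the cone over $Z$, the space $P=A\otimes z$ then meets $B$ in a non-zero subspace of codimension at most $b+1$ in $P$.

Now allow each member to be repeated with the same element of $G_2$ and a new general element of $G_1$. By (6), each repetition adds $O(1)$ dimensions. If no repetition enlarges $P\cap B$, then, as in Lemma 2.1, this space is independent of all the elements of $G_1$ used. It is then $G_1$-stable, so it equals $P$. Thus after at most $b+1$ repetitions the span contains $A\otimes z$ for general $z$, and equals $V$. This proves the claim.

Finally write $k=3\ell+s$ with $ce\le s<ce+3$, for a large constant $c$; if this is impossible, then $k=O(e)$ already. By Proposition 2.4 we have $\ell=O(e^2)$, so $\ell U_\pm$ has no relations by Corollary 2.2(a).

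By Lemma 2.3, one of the configurations $\ell U_\pm+sT$ is defective with $\operatorname{rel}+\operatorname{cod}>\ell-e$. The claim and Lemma 2.6, with $\eta=0$, give $\ell=O(e\log e)$. So $N=O(e^2\log e)$. This proves (5), and with it Theorems 1.2 and 1.3. ∎
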